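\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IF}{\mathbb F}
\newcommand{\ko}{\mathcal O}
\newcommand{\kf}{\mathcal F}
\newcommand{\kg}{\mathcal G}
\newcommand{\ki}{\mathcal I}
\newcommand{\kn}{\mathcal N}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gD}{\mathfrak D}
\newcommand{\gm}{\mathfrak m}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\HI}{\bar{\mathfrak H}^{\mathrm I}}
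\newcommand{\HII}{\bar{\mathfrak H}^{\mathrm{II}}}
\newcommand{\Mbar}{\overline M}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}

\title{Tree-like stable Horikawa surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $K_X^2=8\ell$ the moduli space of Horikawa surfaces has two components. Rana and Rollenske found a divisor along which their closures meet in the moduli space of stable surfaces. We prove that the number of such divisors is bounded below and above by exponentially growing functions of $\ell$.

The lower bound rests on explicit equations for the deformation spaces of certain double covers of trees of Hirzebruch surfaces. These also give the exact local structure along the known divisor, the multiplicities of the known non-reduced components, and exponentially many new non-reduced components.
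\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Minimal surfaces of general type on the Noether line $K_X^2=2p_g(X)-4$ were classified by Horikawa \cite{Hor76}. Their Gieseker moduli space $\gH_{2k}$, where $K_X^2=2k$, has pure dimension $7k+28$ for $k\geq5$. It has two components $\gH^{\mathrm I}_{8\ell}$ and $\gH^{\mathrm{II}}_{8\ell}$ if $2k=8\ell$, and one otherwise.

Let $\bar\gH_{2k}$ be the moduli space of stable surfaces with the same invariants. Rana and Rollenske \cite{RR} proved that for $\ell\ge2$ the closures $\HI_{8\ell}$ and $\HII_{8\ell}$ share a divisor $\gD$ of semi-smooth surfaces, along which the moduli space is not normal crossing. They also found about $k/4$ generically non-reduced components $\bar\gH^{(m)}_{2k}$. Since then, Horikawa surfaces with T-singularities have been classified by Monreal, Negrete and Urz\'ua \cite{MNU}, and normal stable degenerations by Akaike, Enokizono, Hattori and Koto \cite{AEHK}. The diffeomorphism question that motivated \cite{RR} is answered in the preprints \cite{AK,AAK}. To our knowledge, $\gD$ has remained the only known divisor in the intersection. We show that there are many more, and we determine the order of growth of their number.

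\begin{thmA}
Let $\ell\ge2$, and let $d(\ell)$ be the number of irreducible components of $\HI_{8\ell}\cap\HII_{8\ell}$ which are divisors, that is, have dimension $28\ell+27$.
\begin{enumerate}
\item There is an absolute constant $C$ such that
\[\tfrac12\cdot1.85^{\,\ell-6}\le d(\ell)\le C^\ell .\]
Moreover, $d(\ell)\ge2$ for all $\ell\ge3$.
\item At the general point of $\gD$, the moduli stack is formally the product of a smooth germ with
\[\{b_1^2=b_2^2=\dots=b_{2\ell+2}^2\}\subset\IC^{2\ell+2}.\]
Exactly one of these $2^{2\ell+1}$ smooth branches belongs to $\HII_{8\ell}$, and the others belong to $\HI_{8\ell}$.
\end{enumerate}
\end{thmA}

The lower bounds are realised by explicit Gorenstein surfaces in Corollary \ref{cor:lower}. The upper bound is Theorem \ref{thm:upper}, and (ii) is Corollary \ref{cor:D}. We do not determine the best base of the exponential, nor do we classify all components of the intersection.

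Our main tool is Theorem \ref{thm:def}, which gives binomial equations for the universal deformation of a large class of non-normal double covers. Near a double section of the branch curve, we take the fibrewise critical value of the branch equation. It is a section of a negative line bundle on $\IP^1$, so its principal parts satisfy linear relations, and these turn out to be all the obstructions. The constructions are suggested by the comb-shaped boundary divisors in spaces of relative stable maps \cite{Gat02}. For the first-order theory of semi-smooth surfaces, see \cite{FFP} and \cite[Section 5]{RR}. The upper bound combines results of Abramovich--Vistoli and Meng--Zhuang with a volume estimate on $\Mbar_{0,n}$.

The same equations describe components outside the closure of $\gH_{2k}$.

\begin{thmB}
\leavevmode
\begin{enumerate}
\item For $\frac{k+4}2<m<k$ and $m\equiv k \bmod 2$, the component $\bar\gH^{(m)}_{2k}$ of the moduli stack has multiplicity $2^{k-m+4}$.
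\item For $k\ge20$ the moduli stack has at least $1.32^{\,k-24}$ generically non-reduced irreducible components, each of which contains a divisor of the closure of $\gH_{2k}$.
\end{enumerate}
\end{thmB}

This is proved in Section \ref{sect:B}.

\section{Tree-like stable Horikawa surfaces}

The ground field is $\IC$. We refer to \cite{Kol23} for stable surfaces and to \cite{AP12} for non-normal double covers. Local rings and multiplicities always refer to the moduli stack. At a Gorenstein surface $X$ its formal neighbourhood is the base $\Def_X$ of the universal deformation. The universal family algebraises, so we also regard $\Def_X$ as the spectrum of a complete local ring.

We need the following facts from \cite{Hor76} and \cite[Section 2]{RR}. A \emph{standard surface of type $(m)$} is a stable double cover of $\IF_m$ whose branch curve has degree six on the fibres. Those with $K_X^2=2k$ form an irreducible family $\bar\gH^{(m)}_{2k}$. The branch curve contains the negative section if $2m=k+4$, and contains it twice if $2m>k+4$. If $2m\le k+4$, then $\bar\gH^{(m)}_{2k}$ lies in the closure of $\gH_{2k}$. For $k=4\ell\geq8$ it lies in $\HII_{2k}$ if $2m=k+4$, and in $\HI_{2k}$ if $2m<k+4$.

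We now let the base of the ruling degenerate. Let $T$ be a connected nodal curve of arithmetic genus zero, with components $T_v$, and let $r_v$ be the number of nodes on $T_v$. Let $\pi\colon W\to T$ be a $\IP^1$-bundle with components $W_v$. We write $\Gamma$ for the class of a fibre and $\Gamma_e$ for the fibre over a node $e$. On a given component, sums over $e$ run over the nodes of that component.

\begin{defin}
A \emph{tree-like stable Horikawa surface} is a stable surface given as a double cover
\[\varphi\colon X=\{z^2=f\}\to W,\qquad f\in H^0(W,L^2),\]
where the line bundle $L$ has degree three on the fibres. We put $B=\{f=0\}$ and $B_v=B|_{W_v}$.
\end{defin}

Such a double cover is Gorenstein, with $\omega_X=\varphi^*H$ for $H=\omega_W\otimes L$. It is stable if and only if $H$ is ample and all pairs $(W_v,\sum\Gamma_e+\frac12B_v)$ are log canonical. In that case $H$ embeds $W$ as a union of scrolls and $\varphi$ is the canonical map.

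Put $\delta_v=B_v^2/12$. If $\sigma\subset W_v$ is a section with $\sigma^2=-m$ and $B_v\sim6\sigma+(4m+N)\Gamma$, then
\begin{equation}\label{eq:H}
\delta_v=m+N,\qquad H|_{W_v}\sim\sigma+\left(m+\tfrac N2+r_v-2\right)\Gamma,\qquad (B_v-\sigma)\cdot\sigma=N-m.
\end{equation}
Summing over $v$, we get $K_X^2=2k$ and $\chi(\ko_X)=k+3$ with
\begin{equation}\label{eq:k}
k+4=\sum\delta_v,\qquad\text{and}\qquad (B-\Sigma)\cdot\Sigma=k+4+2\Sigma^2
\end{equation}
for every section $\Sigma$ of $\pi$.

\begin{defin}\label{def:adm}
We call $X$ \emph{admissible} if there is a set $S$ of components of $T$ satisfying the following four conditions.
\begin{enumerate}
\item For $v\in S$ we have $W_v=\IF_{m_v}$ with $m_v>0$, and $B_v=2\sigma_v+B'_v$, where $\sigma_v$ is the negative section. The curve $B'_v$ meets $\sigma_v$ transversally in $N_v$ points, none of which lies on a $\Gamma_e$. For $v\notin S$ we put $B_v'=B_v$.
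\item All $B'_v$ are reduced, and the $\sigma_v$ are pairwise disjoint in $W$.
\end{enumerate}
Suppose that $e$ joins $v\in S$ to $w$. By (i) and (ii), at the point $\sigma_v\cap\Gamma_e$ the curve $B_w$ has a formal equation $\xi^2+u^c$, where $u$ is a coordinate on $T_w$ and $c=c(v,e)\ge1$. Let $Y_w\subset W_w$ be the union of the schemes $\{\xi=u^{c-1}=0\}$ at all such points.
\begin{enumerate}\setcounter{enumi}{2}
\item $H^1\left(W_w,\ki_{Y_w}(B'_w-\sum\Gamma_e)\right)=0$ for all $w$.
\item $\Delta_v:=2(m_v-N_v)-\sum_e c(v,e)\ge0$ for all $v\in S$.
\end{enumerate}
We call $X$ \emph{balanced} if in addition all $\Delta_v$ vanish. The \emph{combinatorial type} of $X$ consists of the dual tree of $T$, the set $S$, and the numbers $\delta_v,m_v,N_v,c(v,e)$.
\end{defin}

\subsection{Chains of Hirzebruch surfaces}

Let $T$ be a chain. On each component choose coordinates $(\tau_0:\tau_1)$ such that its $r\le2$ nodes are among $(0:1)$ and $(1:0)$. Choose $m\ge2$ and an even $N\ge2$ with $N/2+r>2$. On $\IF_m$, with negative section $\{\xi=0\}$, consider
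\[f=\xi^2\left(g_0+g_1\xi+g_2\xi^2+g_3\xi^3+g_4\xi^4\right),\qquad\deg g_i=N+im .\]
We require $f=\xi^2(1+\xi+\xi^2)$ over the nodes. This binary sextic is invariant under $\xi\mapsto1/\xi$, and we glue adjacent components by this map. There are two kinds of blocks:
\begin{itemize}
\item[(a)] $g_3=0$, and $g_4$ vanishes at each node to a prescribed order between $1$ and $4$;
\item[(b)] $(m,N,r)=(3,2,2)$, $g_4=0$ and $g_3=\tau_0^d\tau_1^{11-d}$ with $1\le d\le10$.
\end{itemize}
Subject to these conditions the $g_i$ are general.

\begin{lem}\label{lem:chain}
Every chain of such blocks gives a tree-like stable Horikawa surface satisfying (i)--(iii) of Definition \ref{def:adm}, with $S$ the set of all components. If $e$ joins $v$ to $w$, then $c(v,e)$ is the order of $g_4$ at $e$ on the block $w$ in case (a), and twice the order of $g_3$ in case (b). On a block (a) with all prescribed orders equal to $1$, the curve $B'$ is irreducible.
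\end{lem}

\begin{proof}
The bundle $H$ is ample by \eqref{eq:H}. By Bertini's theorem, each $B'_w$ is smooth away from the $\Gamma_e$, and it is transversal to $\sigma_w$. Along $\Gamma_e$ the pair is log canonical by inversion of adjunction, because $B|_{\Gamma_e}$ has multiplicities at most two. The section $\sigma_v$ meets $W_w$ at $\xi=\infty$. There $B_w$ has the equation $g_4+g_3y+g_2y^2+\cdots$ with $y=1/\xi$. This gives (i), (ii) and the value of $c(v,e)$. In the situation of the last assertion, $B'$ is smooth and ample, hence irreducible.

We have $H^1(B'_w-\sum\Gamma_e)=\bigoplus_{i=0}^4H^1(\ko_{\IP^1}(N+im-r))=0$. So for (iii) it suffices that the sections $h_4+h_3y$, with $\deg h_i=N+im-r$, surject onto $\ko_{Y_w}$. In case (a), the scheme $Y_w$ embeds into $T_w$ and has length at most $6$, so the forms $h_4$ suffice. In case (b), the two parts of $Y_w$ have lengths $2d-1$ and $2d'-1$, where $d'=11-d$. On them $y$ is a unit times $u^d$, respectively $u^{d'}$. The forms $h_4$, of degree $12$, give arbitrary values to the $11$ coefficients of order below $d$, respectively $d'$. The forms $h_3$, of degree $9$, then give the remaining $9$.
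\end{proof}

\begin{exam}\label{ex:zigzag}
Take a chain $v_0,w_1,v_1,\dots,w_n,v_n$ with $n\geq 0$. Each $w_i$ is a block (b) with parameter $d_i$. Each $v_i$ is a block (a) with all prescribed orders equal to $1$, and with
\[m_{v_i}=N_{v_i}+\tfrac12\textstyle\sum_e c(v_i,e).\]
This surface is balanced, and $k+4=16n+2\sum N_{v_i}$. Hence $k=4\ell$ with
\begin{equation}\label{eq:ell}
\ell+1=4n+\textstyle\sum_{i=0}^n N_{v_i}/2 .
\end{equation}
The curves $\sigma_{v_i}$ and $\{\xi=\infty\}\subset W_{w_i}$ form a section $\Sigma\subset B$ of $\pi$. The map $B\to T$ is \'etale at all points of $\Sigma\setminus\bigcup\sigma_{v_i}$, because $g_3$ vanishes only at the nodes of $T_{w_i}$.
\end{exam}

\begin{exam}\label{ex:two}
For $\ell\ge3$ we also use a surface with two components $v,w$ and $S=\{v\}$. On $W_w=\IP^1\times\IP^1$ take $f=\xi(u^4+\xi G(u,\xi))$, with $G$ general of bidegree $(4,4)$ and the node at $u=0$. Let $(m_v,N_v)=(2\ell+2,2\ell-2)$, and let $B'_v$ be general among the curves cutting out $G(0,\xi)$ on $\Gamma_e$. It is smooth and irreducible. Here $k=4\ell$, $c(v,e)=8$ and $\Delta_v=0$. Stability and admissibility follow as in Lemma \ref{lem:chain}: the scheme $Y_w$ has length $7$, on it $\xi$ is a unit times $u^4$, and so the sections $h_0+h_1\xi$ with $\deg h_i=3$ surject onto $\ko_{Y_w}$. The section $\Sigma=\{\xi=0\}$ lies in $B$, and $B\to T$ is \'etale along $\Sigma\setminus\sigma_v$.
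\end{exam}

\section{Infinitesimal deformations of tree-like surfaces}\label{sect:def}

\begin{thm}\label{thm:def}
Let $X$ be admissible. Take variables $t_e$ for the nodes of $T$, variables
\[\lambda_v,\qquad b_{v,i}\quad(1\le i\le N_v),\qquad a_{v,e,j}\quad(e\in T_v,\ 1\le j<c(v,e))\]
for $v\in S$, and variables $y_1,\dots,y_s$, where
\[s=7k+28-\#\{\text{nodes of }T\}+\sum_{v\in S}(\Delta_v+r_v-1).\]
In the power series ring in these variables, $\Def_X$ is defined by
\begin{equation}\label{eq:normal}
b_{v,i}^2=\lambda_v,\qquad t_e^{c(v,e)}=\lambda_v,\qquad t_e^j\,a_{v,e,j}=0,\qquad\Delta_v\lambda_v=0 .
\end{equation}
Here $t_e$ is a smoothing parameter of the node $e$. The combinatorial type is constant along the $s$-dimensional subspace $E=\{t=\lambda=b=a=0\}$.
\end{thm}

The $y_i$ do not occur in \eqref{eq:normal}, so \emph{every irreducible component of $\Def_X$ contains $E$}. If $S$ contains all components of $T$, then $s=7k+27+\sum\Delta_v$.

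The proof occupies the rest of this section. Throughout, $(A,\gm)$ is a local Artin $\IC$-algebra. For $T=\IP^1$ the first lemma is contained in \cite[Section 5]{RR}.

\begin{lem}\label{lem:cover}
Every deformation of $X$ is the double cover associated to a deformation of $(\pi\colon W\to T,L,f)$, which is functorially determined by it.
\end{lem}

\begin{proof}
Consider the exact sequence
\[H^0(\ko_B(B))=T^1_{X/W}\to T^1_X\to\Ext^1_W(\Omega_W,\ko_W\oplus L^{-1}).\]
The covering involution $\iota$ acts trivially on the first term. The anti-invariant part of the last term is dual to $H^1(\Omega_W\otimes H)$. Since $\omega_{W/T}\otimes H$ has degree $-1$ on the fibres,
\[H^1(W,\Omega_W\otimes H)=H^1(T,\Omega_T\otimes\pi_*H)=\bigoplus_vH^1(T_v,\omega_{T_v}\otimes\pi_*H).\]
This vanishes because $\pi_*H$ is ample. Hence $\iota$ acts trivially on $T^1_X$, and so, having finite order, on $\Def_X$. It therefore extends uniquely to each deformation $X_A$, and the eigensheaves give $W_A$, $L_A$ and $f_A$. Finally, $R^1\pi_*\ko_W=0$ implies that $\pi_*\ko_{W_A}$ is a flat deformation of $\ko_T$, compatible with base change.
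\end{proof}

\subsection{The critical value}

Let $\Def_\pi$ be the base of a miniversal deformation of $W\to T$. Nodal curves of genus zero form a smooth stack of dimension $-3$, and $\IP^1$-bundles on them form a smooth stack of relative dimension $-3$. So $\Def_\pi$ is smooth of dimension $\dim\Aut(\pi)-6$. The bundle $L$ extends uniquely. The coordinates and trivialisations below are chosen once, over $\Def_\pi$.

Fix $v\in S$; we often drop it from the notation. Over a small Zariski neighbourhood of $T_v$ choose a section of $\pi$ disjoint from $\sigma_v$. Its normal bundle has degree $m>0$ on $T_v$, so it lifts over $\Def_\pi$. Its complement is an affine line bundle. On it, a section of $L^2$ is a fibrewise polynomial of degree at most six, with values in a line bundle $M$ on the base. We have $\deg M|_{T_v}=B\cdot\sigma_v=N-2m$. We use affine fibre coordinates $\xi$ with $\sigma_v=\{\xi=0\}$, so that
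\[f|_{W_v}=g\xi^2+O(\xi^3),\]
where $g$ has simple zeros $p_1,\dots,p_N$. Let $T_v^\circ$ be the complement in $T_v$ of the nodes and the $p_i$. It is affine, since $N/2+r>2$ by \eqref{eq:H}.

Choose a point $x_v\in T_v^\circ$, lift it over $\Def_\pi$, and put $h_v=2m-N+r-1$. Then
\begin{equation}\label{eq:minusone}
M|_{T_v}\left(h_vx_v-\textstyle\sum e\right)\cong\ko_{\IP^1}(-1).
\end{equation}
Enlarge $\pi_*L^2$ to a vector bundle $\kf$ by allowing the constant term of the polynomial a pole of order at most $h_v$ at $x_v$, for each $v\in S$. Let $\bG$ be the formal scheme parametrising a point of $\Def_\pi$ together with a section $f_A$ of $\kf$ that reduces to $f$. The polar parts of $f_A$ give vectors $P_v\in\ko_\bG^{h_v}$. Put
\[\bF=\{P_v=0\text{ for all }v\in S\}\subset\bG .\]
By Lemma \ref{lem:cover} and versality, $\bF\to\Def_X$ is smooth.

Take an $A$-point of $\bG$. Over $T_v^\circ$ the equation $\partial_\xi f_A=0$ has a unique solution $\xi_0$ reducing to $0$. The \emph{critical value}
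\[\gamma=f_A(\xi_0)\in H^0\left(T^\circ_{v,A},M(h_vx_v)\right)\]
has polar part $P_v$ at $x_v$. We compute its expansions at the missing points of $T_v$.

\smallskip\noindent\emph{At $p_i$.} Let $\tau$ be a coordinate. There are unique $\rho\in\gm[[\tau]]$ and $b_i\in\gm$ with $\partial_\xi f_A(\tau,\rho)=b_i$. Indeed, the linearisation $(\rho,b)\mapsto2g\rho-b$ is a bijection $\IC[[\tau]]\oplus\IC\to\IC[[\tau]]$. With $\eta=\xi-\rho$ we have
\begin{equation}\label{eq:taylor}
f_A=f_A(\tau,\rho)+b_i\eta+\eta^2\chi(\tau,\eta),\qquad\chi(\tau,0)\equiv g\bmod\gm .
\end{equation}
Over $A((\tau))$ the critical point $\eta_0$ satisfies $\eta_0=-b_i/(2\chi+\eta\partial_\eta\chi)(\tau,\eta_0)$. Therefore
\begin{equation}\label{eq:pinch}
\eta_0=b_i\left(-\frac1{2g}+O(\gm)\right),\qquad\gamma=f_A(\tau,\rho)+b_i^2\left(-\frac1{4g}+O(\gm)\right).
\end{equation}

\smallskip\noindent\emph{At a node $e$.} Write the completed local ring as $A[[u,u']]/(uu'-t_e)$, where $u'$ is the coordinate on $T_v$. Since $g(e)\neq0$, both $\xi_0$ and $\gamma$ are defined over this ring. Write
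\begin{equation}\label{eq:node}
\gamma=\sum_{j\ge0}a_{e,j}u^j+\sum_{j>0}a'_{e,j}u'^j .
\end{equation}
With $c=c(v,e)$, the coefficients $a_{e,0},\dots,a_{e,c-1}$ lie in $\gm$, and $a_{e,c}$ is a unit. Substituting $u=t_e/u'$ gives
\begin{equation}\label{eq:nodepolar}
\gamma\equiv\sum_{j<c}t_e^ja_{e,j}\,u'^{-j}+t_e^c\left(a_{e,c}\,u'^{-c}+O(\gm)\right)\mod u'A[[u']].
\end{equation}

All these expressions, including the terms $O(\gm)$, are functorial in $A$. In particular, $t_e$, $b_{v,i}$ and $a_{v,e,j}$ are functions on $\bG$.

\subsection{Cohomology computations}

\begin{lem}\label{lem:coord}
The space $\bG$ is smooth of dimension $\dim\Def_\pi+\chi(\kf)$. The functions $t_e$, $b_{v,i}$ and $a_{v,e,j}$ with $0\le j<c(v,e)$ have independent differentials.
\end{lem}

\begin{proof}
Adding $\varepsilon\dot f$ to a first-order deformation of $f$ changes $b_i$ by $\varepsilon\,\partial_\xi\dot f(p_i,0)$, and changes $\gamma$ by $\varepsilon\dot f(\xi_0)$. For each component $w$, let $\kg_w\subset\kf$ be the sheaf on $T$ of sections $\dot f$ with the following properties:
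\begin{itemize}
\item $\dot f$ vanishes on all other components of $W$;
\item at each node of $T_w$, the quotient of $\dot f$ by the equation of $\Gamma_e$ lies in $\ki_{Y_w}$;
\item if $w\in S$, then $\partial_\xi\dot f(p_i,0)=0$ for all $i$.
\end{itemize}
Adding sections of $\kg_w$ changes none of the functions in the statement.

If $w\notin S$, then $H^1(\kg_w)=0$ by Definition \ref{def:adm}(iii). If $w\in S$, let $\kn$ be the normal bundle of $\sigma_w$ in $W_w$. Taking the constant and linear terms in $\xi$ gives an exact sequence
\[0\to\pi_*\ki_{Y_w}\left(B'_w-\textstyle\sum\Gamma_e\right)\to\kg_w\to M\left(h_wx_w-\textstyle\sum e\right)\oplus g\cdot\kn\left(-\textstyle\sum e\right)\to0 .\]
It is exact on the right because $Y_w$ is disjoint from $\sigma_w$ and embeds into $T_w$. By (iii) and \eqref{eq:minusone}, the map $\beta\mapsto\beta\,\partial_\xi f=2g\beta\xi+\cdots$ induces an isomorphism
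\[H^1\left(\kn(-\textstyle\sum e)\right)\cong H^1(\kg_w).\]
A cocycle $\beta$ on the left can be used to reglue a first-order deformation of $W$ by the translations $\xi\mapsto\xi+\varepsilon\beta$ on $W_w$. Up to sign, this changes the obstruction to extending $f$ by $[\beta\,\partial_\xi f]$. So regluing produces every class in $\bigoplus_wH^1(\kg_w)$.

By cohomology and base change, $\bG$ is cut out of $\Def_\pi\times H^0(\kf)$, completed at $f$, by $h^1(\kf)$ equations. Their differential is the obstruction map from the tangent space of $\Def_\pi$ to $H^1(\kf)$. Since $\bigoplus\kg_w\subset\kf$ has finite colength, $\bigoplus H^1(\kg_w)\to H^1(\kf)$ is onto. Hence the obstruction map is onto, which proves the first assertion.

For the second, note that to first order our functions do not depend on how the auxiliary choices are lifted from the central fibre. A different lift leaves $t_e$ and $b_i$ unchanged, and multiplies $\gamma$, $u$ and $u'$ by units congruent to $1$ modulo $\varepsilon$.

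Now prescribe values in $\varepsilon\IC$ for all the functions, and choose a first-order deformation of $\pi$ with the given $t_e$. Cover $T$ by affine open sets, each containing at most one of the points $e,p_i,x_v$, such that none of these points lies in an overlap. On each open set extend $f$ with the prescribed values. This is possible also at a node between two components in $S$, because the two sets of conditions are imposed at distinct points of $\Gamma_e$. The differences of these extensions form a cocycle in $\bigoplus\kg_w$. After regluing it becomes a coboundary. Correcting the local extensions accordingly, we obtain a tangent vector to $\bG$ with the prescribed values.
\end{proof}

\subsection{Proof of Theorem \ref{thm:def}}

Fix $v\in S$. The map
\[H^0\left(T^\circ_{v,A},M(h_vx_v)\right)\to\bigoplus_iA((\tau))/A[[\tau]]\ \oplus\ \bigoplus_eA((u'))/u'A[[u']]\]
is bijective. Indeed, both sides are flat over $A$, and modulo $\gm$ the kernel and cokernel are the cohomology groups of \eqref{eq:minusone}. So $\gamma$, and with it $P_v$, depends linearly on the principal parts in \eqref{eq:pinch} and \eqref{eq:nodepolar}. Passing to the limit over the Artin quotients of $\ko_\bG$, we obtain
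\[P_v=\Phi_v\,\mu_v .\]
Here $\Phi_v$ is a matrix over $\ko_\bG$, and $\mu_v$ is the column with entries
\[b_i^2,\qquad t_e^ja_{e,j}\quad(0\le j<c(v,e)),\qquad t_e^{c(v,e)} .\]

Put $D_v=\sum p_i+\sum c(v,e)\,e$. At the closed point, $\Phi_v$ is the map
\[H^0\left(T_v,M(h_vx_v+D_v)\right)\to\IC^{h_v}\]
taking the polar part at $x_v$. The coordinates on the source are non-zero multiples of the coefficients of $\tau^{-1}$ at the $p_i$, and of $1,u'^{-1},\dots,u'^{-c}$ at the nodes. The kernel is $H^0(M(D_v))$, and $M(D_v)$ has degree $-\Delta_v$ on $T_v$.

If $\Delta_v>0$, then $\Phi_v$ has a left inverse. Thus $P_v=0$ is equivalent to $\mu_v=0$, and we set $\lambda_v=0$.

If $\Delta_v=0$, then $\Phi_v$ has $h_v+1$ columns and is surjective. Its kernel is generated by a vector $\nu$, and $P_v=0$ is equivalent to $\mu_v=\lambda_v\nu$ for a uniquely determined scalar $\lambda_v$. The reduction of $\nu$ corresponds to a rational section $\bar\gamma_1$ of $M|_{T_v}$ with divisor exactly $-D_v$. Hence the entries $\nu_i$ and $\nu_e$ in the positions of $b_i^2$ and $t_e^c$ are units. We record for later use that on $\bF$
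\begin{equation}\label{eq:gamma}
\gamma=\lambda_v\gamma_1\quad\text{over }T_v^\circ,\qquad\gamma_1\equiv\bar\gamma_1\bmod\gm .
\end{equation}
Replacing $a_{e,j}$ by $a_{e,j}-t_e^{c-j}\nu_{e,j}/\nu_e$ turns the equations into
\[b_i^2=\nu_i\lambda_v,\qquad t_e^c=\nu_e\lambda_v,\qquad t_e^ja_{e,j}=0\quad(0\le j<c).\]
To remove the units, choose a root of the dual tree and proceed outwards. At $v$, first rescale $\lambda_v$ to normalise the equation of the node leading to the root. Then rescale the $b_i$ and the remaining $t_e$ by roots of units.

In both cases the equation with $j=0$ eliminates $a_{e,0}$. By Lemma \ref{lem:coord}, we conclude that $\bF$ is defined by \eqref{eq:normal}, with some number of free variables.

It remains to pass from $\bF$ to $\Def_X$. The kernel $O$ of the differential of $\bF\to\Def_X$ comes from the infinitesimal automorphisms of $(\pi,L)$. It has dimension $\dim\Aut(\pi)+1$, because $\Aut(X)$ is finite. The differentials of $t,b,a$ vanish on $O$. So we can choose $\dim O$ of the free variables to restrict to a basis of $O^*$. Setting them to zero gives a smooth $\bG'\subset\bG$ with $\bF\cap\bG'\cong\Def_X$. As $\chi(L^2)=7k+35$, we have $\dim\bG'=7k+28+\sum h_v$. Subtracting $\#\{\text{nodes}\}+\sum_{v\in S}(N_v+\sum_ec(v,e))$, the number of functions in Lemma \ref{lem:coord}, gives $s$.

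Along $E$ all nodes persist, $\gamma$ vanishes over $T_v$, and $\xi_0$ extends over the $p_i$ by \eqref{eq:pinch}. So the double sections persist. By \eqref{eq:node}, so do the numbers $c(v,e)$. \qed

\section{Connecting $\gH^{\mathrm I}$ and $\gH^{\mathrm{II}}$}

Let $X$ be balanced and $R=\IC[[\varpi]]$. A \emph{smoothing arc} is an $R$-point of $\Def_X$ for which all $t_e$ and $\lambda_v$ are non-zero. Such arcs exist: put $a=0$ and solve \eqref{eq:normal} along the tree. After a base change we may choose square roots $\sqrt{\lambda_v}\in R$. We use the formulas of Section \ref{sect:def} in the $\varpi$-adic limit.

\begin{lem}\label{lem:arc}
The general fibre over a smoothing arc is a standard surface of type $(m)$ with $2m\le k+4$. In particular, $X$ lies in the closure of $\gH_{2k}$.
\end{lem}

\begin{proof}
All nodes of $T$ are smoothed, so the general fibre is standard. A multiple component of its branch curve would specialise to a curve containing some $\sigma_v$. This is impossible, since $\gamma\ne0$ by \eqref{eq:gamma}.
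\end{proof}

Which component an arc enters is decided by signs.

\begin{prop}\label{prop:signs}
Let $X$ be balanced with $k=4\ell\ge8$. Let $\Sigma\subset B$ be a section of $\pi$, and put $S_0=\{v\in S\mid\sigma_v\subset\Sigma\}$. Assume that
\begin{enumerate}
\item $B\to T$ is \'etale at all points of $\Sigma\setminus\bigcup_{v\in S_0}\sigma_v$;
\item for some $v\in S_0$, the curve $B'_v$ is irreducible and $N_v\ge2$.
\end{enumerate}
Then $[X]\in\HI_{8\ell}\cap\HII_{8\ell}$.
\end{prop}

\begin{proof}
Let $e$ join $v\in S_0$ to $w$. Then $\Sigma_w=\Sigma\cap W_w$ is a section contained in $\{\xi^2+u^c=0\}$. So $c(v,e)=2d_e$ is even, and $\Sigma_w$ meets the other branch with multiplicity $d_e$. By (i) and \eqref{eq:H},
\[(B-\Sigma)\cdot\Sigma=\sum_{v\in S_0}\left(N_v-m_v+\sum_ed_e\right)=-\frac12\sum_{v\in S_0}\Delta_v=0 .\]
Hence $\Sigma^2=-(k+4)/2$ by \eqref{eq:k}. We now examine when $\Sigma$ lifts, along a smoothing arc, to a formal section contained in the branch divisor. Away from the $T_v$ with $v\in S_0$ it lifts uniquely by (i). Fix $v\in S_0$ and write $\lambda=\lambda_v$.

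\smallskip\noindent\emph{Over $T_v^\circ$.} Write $f_R=\gamma+Q\cdot(\xi-\xi_0)^2$, where $Q$ restricts to $g$ on $\sigma_v$. By \eqref{eq:gamma}, the lifts are $\xi=\xi_0+\sqrt\lambda\,\zeta$ with $Q\zeta^2=-\gamma_1$. The rational section $-\bar\gamma_1/g$ of $\kn^2$ has divisor $-2\sum p_i-2\sum d_e\,e$. So it has two square roots $\pm\bar\zeta$ on $T_v\cong\IP^1$, independent of the arc. By Hensel's lemma there are exactly two lifts $\Sigma_v^\pm$, for which $\zeta$ reduces to $\pm\bar\zeta$.

\smallskip\noindent\emph{At $p_i$.} By \eqref{eq:pinch} and \eqref{eq:gamma}, we have $f_R(\tau,\rho)=b_i^2f_0$ with $f_0\in R[[\tau]]$. Substituting $\eta=b_i\theta$ in \eqref{eq:taylor} gives the equation $f_0+\theta+\theta^2\chi=0$. Since $g(p_i)=0$, Hensel's lemma provides a solution $\theta\in R[[\tau]]$. For this solution, the reduction of $\zeta=(\eta-\eta_0)/\sqrt\lambda$ has the same polar part as
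\[\frac{b_i}{\sqrt\lambda}(0)\cdot\frac1{2g}.\]
For the other lift the polar part is the opposite one, so $\eta/b_i$ has a pole. Thus exactly one of $\Sigma_v^\pm$ extends over $p_i$ as a lift of $\sigma_v$. Changing the sign of $b_i$ changes which one.

\smallskip\noindent\emph{At a node $e$.} Over $T_v^\circ$, the section $\gamma$ is divisible by $t_e^c$. In \eqref{eq:node} this means that $t_e^{c-j}$ divides $a_{e,j}$ for $j<c$, and that $t_e^c$ divides all $a'_{e,j}$. Since $t_e=uu'$, it follows that $\gamma$ is $u^c$ times a unit. So the branch divisor locally consists of two sections $\xi=\xi_0+u^{d_e}\theta$, where $\theta$ is a unit. Exactly one of them restricts to $\Sigma_w$. For it, the value $\theta_0$ of $\theta$ at the closed point does not depend on the arc, and the reduction of $\zeta$ has leading term
\[\frac{t_e^{d_e}}{\sqrt\lambda}(0)\cdot\theta_0\,u'^{-d_e}.\]
Thus exactly one of $\Sigma_v^\pm$ continues as the lift of $\Sigma_w$. Changing the sign of $t_e^{d_e}$ changes which one.

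\smallskip
The rescalings leading to \eqref{eq:normal} multiply the above ratios by constants independent of the arc. Now solve \eqref{eq:normal} outwards from a root of the tree. On reaching $v\in S_0$, at most one $t_e$ at $v$ has already been fixed, and it selects one of $\Sigma_v^\pm$. We are free to choose the signs of all $b_{v,i}$ and of the other $t_e^{d_e}$ so that they select the same lift. For the resulting arc the local lifts glue. By Grothendieck's existence theorem, the ruled surface underlying the general fibre has a section of self-intersection $-(k+4)/2$. Hence $[X]\in\HII_{8\ell}$.

Finally take $v$ as in (ii), and change the sign of $b_{v,1}$ alone. Now neither of $\Sigma_v^\pm$ extends over both $p_1$ and $p_2$. Suppose that the general fibre still had type $(\frac{k+4}2)$. Its negative section lies in the branch curve. On $W_v\setminus\bigcup\Gamma_e$, this section specialises to a divisor contained in $B_v$ of degree one on the fibres. As $B'_v$ is irreducible, this divisor is $\sigma_v$. So $\sigma_v$ would lift over $T_v^\circ\cup\{p_1,p_2\}$, a contradiction. By Lemma \ref{lem:arc} the type is smaller, and $[X]\in\HI_{8\ell}$.
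\end{proof}

\begin{cor}\label{cor:D}
Theorem A(ii) holds.
\end{cor}

\begin{proof}
By \cite[Section 3]{RR}, the general member of $\gD$ has $T=\IP^1$ and $m=N=2\ell+2$, with $B'$ smooth and transversal to the negative section. The curve $B'$ is irreducible and $H^1(\ko_W(B'))=0$, so the surface is balanced. Theorem \ref{thm:def} gives the equations. The branches are indexed by the signs in $b_i=\pm b_1$. By the proof of Proposition \ref{prop:signs}, a smoothing arc has general fibre of type $(2\ell+2)$ if and only if all $p_i$ select the same lift. This happens on exactly one branch.
\end{proof}

\begin{cor}\label{cor:lower}
We have $d(\ell)\ge2$ for $\ell\ge3$. For all $\ell\ge2$,
\[d(\ell)\ge\frac12\sum_{0\le5n\le\ell-2}10^n\binom{\ell-2-4n}{n}\ge\frac12\cdot1.85^{\,\ell-6}.\]
\end{cor}

\begin{proof}
The surfaces in Examples \ref{ex:zigzag} and \ref{ex:two} satisfy the assumptions of Proposition \ref{prop:signs}, and they have $s=7k+27$. Both $\HI_{8\ell}$ and $\HII_{8\ell}$ are irreducible components of $\bar\gH_{8\ell}$. Their preimages in $\Def_X$ are therefore non-empty unions of components, and so they contain $E$. The closure of the image of $E$ is thus a divisor in the intersection, whose general member has the combinatorial type of $X$. Different types give different divisors. In particular, Example \ref{ex:two} gives a divisor different from $\gD$.

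In Example \ref{ex:zigzag}, the type determines the $d_i$ and the $N_{v_i}$ up to reversing the chain. There are $10^n$ choices for the $d_i$. For $n\ge1$ the constraints are $N_{v_i}/2\ge2$ at the two ends and $N_{v_i}/2\ge1$ otherwise. So \eqref{eq:ell} has $\binom{\ell-2-4n}n$ solutions if $5n\le\ell-2$, and this also holds for $n=0$.

Write $q_{\ell-2}$ for the sum in the statement. Then $q_0=\dots=q_4=1$ and $q_j=q_{j-1}+10q_{j-5}$. Since $1.85^5<1.85^4+10$, induction gives $q_j\ge1.85^{\,j-4}$.
\end{proof}

\section{Counting boundary divisors}

The intersection $\HI_{8\ell}\cap\HII_{8\ell}$ lies in the boundary $\HI_{8\ell}\setminus\gH^{\mathrm I}_{8\ell}$. So the next result completes the proof of Theorem A.

\begin{thm}\label{thm:upper}
There is a constant $C$ such that, for all $\ell\ge2$, the boundary of $\HI_{8\ell}$ contains at most $C^\ell$ prime divisors.
\end{thm}

We map the boundary divisors to $\Mbar_{0,n}$ with $n=O(\ell)$. Then we bound the volume of each of them from below, and their total volume from above. For related estimates of the volume of the whole moduli space of curves, see \cite{ST}. The notation of this section is independent of Sections 2--4.

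\subsection{Volumes of subvarieties of $\Mbar_{0,n}$}

Let $\kappa=\kappa_1$ be the class of Arbarello and Cornalba \cite{AC96}. It is $S_n$-invariant, and on a boundary stratum it restricts to the sum of the classes $\kappa$ of the factors. On $\Mbar_{0,n}$ it equals $\psi_n$ plus the pullback of $\kappa$ from $\Mbar_{0,n-1}$. Hence
\begin{equation}\label{eq:kappa}
\kappa=\omega_4+\dots+\omega_n,
\end{equation}
where $\omega_i$ is the pullback of $\psi_i$ from $\Mbar_{0,i}$. The $\psi_i$ are base point free \cite{Kap93}. So $\kappa$ is nef, and it stays nef after subtracting its pullback under any forgetful map. Since $\psi_i$ has degree $i-3$ on the fibres of $\Mbar_{0,i}\to\Mbar_{0,i-1}$, on $\Mbar_{0,p+3}$ we have
\begin{equation}\label{eq:vol}
\kappa^p\ge p!\;\omega_4\cdots\omega_{p+3}=(p!)^2 .
\end{equation}

\begin{lem}\label{lem:vol}
Let $V\subset\Mbar_{0,n}$ be an irreducible closed subvariety of dimension $p$, and let $\Stab(V)\subset S_n$ be the subgroup mapping $V$ to itself. Then
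\[\kappa^p\cdot V\ge\frac{p!\,|\Stab(V)|}{n\cdot216^n}.\]
\end{lem}

\begin{proof}
Order the components of the general curve in $V$ so that each one after the first meets an earlier one. Let $R_j$ be the set of nodes and markings on the $j$-th component, and let $r_j=|R_j|$. Then $\sum r_j\le3n$.

The group $\Stab(V)$ acts on the dual tree. Let $G_0$ be the stabiliser of the first component; it has index at most $n$. Let $G_j\subset G_0$ be the subgroup fixing $R_1,\dots,R_j$ pointwise. Then $G_{j-1}/G_j$ acts faithfully on $R_j$, and the last $G_j$ is trivial.

Let $K_j\subset\IC(V)$ be generated by the cross-ratios on the first $j$ components, with $K_0=\IC$. Let $p_j$ be the transcendence degree of $K_j/K_{j-1}$. Normalise three points of $R_j$ to $0,1,\infty$. The coordinates of the other points generate $K_j$ over $K_{j-1}$. Choose $p_j$ of them forming a transcendence basis, and let $K'_j$ be the extension of $K_{j-1}$ which they generate. Let $I_j\subset R_j$ consist of these $p_j$ points and the three normalised ones.

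The subgroup of $G_{j-1}/G_j$ fixing $I_j$ pointwise has index at most
\[\frac{r_j!}{(r_j-p_j-3)!}\le r_j^3\,2^{r_j}p_j!\le6^{r_j}p_j! .\]
It acts on $K_j$ over $K_j'$. This action is faithful, because it permutes the pairwise distinct coordinates of the points of $R_j\setminus I_j$. Therefore the forgetful map $V\to\prod\Mbar_{0,I_j}$ is surjective and generically finite, of degree
\[\prod_j[K_j:K'_j]\ge\prod_j\frac{[G_{j-1}:G_j]}{6^{r_j}p_j!}\ge\frac{|\Stab(V)|}{n\cdot216^n\prod p_j!}.\]
By \eqref{eq:vol}, the sum of the classes $\kappa$ on the target has top self-intersection at least $p!\prod p_j!$. Subtracting its pullback from $\kappa|_V$ leaves a nef class, and the claim follows.
\end{proof}

\subsection{Stable maps}

Put $\delta=4\ell+4$ and $q=28\ell+28$. The general surface in $\gH^{\mathrm I}_{8\ell}$ is a double cover $X_f$ of $\IP^1\times\IP^1$, branched over a curve $f\in|\ko(6,\delta)|\cong\IP^{q+6}$. It is a family of stable curves of genus two over $\IP^1$.

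Fix, independently of $\ell$, an embedding $\Mbar_2\subset\IP^N$. The induced rational map from the space of binary sextics to $\IP^N$ is given by forms of some degree $d_0$ without common factor. So for general $f$ the moduli map $\phi_f\colon\IP^1\to\IP^N$ has degree $d=d_0\delta$. Let
\[Z\subset\HI_{8\ell}\times\Mbar_{0,0}(\IP^N,d)\]
be the closure of the set of pairs $([X_f],[\phi_f])$ with $f$ general, in the product of the coarse spaces. The canonical map of $X_f$ recovers $\phi_f$, so $Z\to\HI_{8\ell}$ is birational.

\begin{lem}\label{lem:finite}
The projection $Z\to\Mbar_{0,0}(\IP^N,d)$ is finite.
\end{lem}

\begin{proof}
By \cite{AV00} and \cite[Theorem 1.4.1]{AV02}, the balanced twisted stable maps of genus zero and degree $d$ to the stack $\overline{\mathcal M}_2$ form a proper Deligne--Mumford stack. Its coarse space is finite over $\Mbar_{0,0}(\IP^N,d)$. Let $Z'$ be a normal projective variety with a finite surjection onto the closure of the locus of the fibrations $X_f\to\IP^1$.

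The associated coarse fibred surfaces form a flat projective family over $Z'$ with semi-log-canonical fibres \cite{AV00}. Its relative canonical divisor is $\mathbb Q$-Cartier, because \'etale locally the family is the quotient of a Gorenstein family by a finite group acting freely in codimension one. So the family is locally stable. Its general fibre is smooth with ample canonical class.

By \cite[Theorem 1.1]{MZ}, if a locally stable family over a normal variety has a normal generic fibre of general type admitting a log canonical model, then its relative log canonical model exists and is a stable family. We obtain a morphism $Z'\to\HI_{8\ell}$, and hence a surjection $Z'\to Z$. Since $Z'$ is finite over $\Mbar_{0,0}(\IP^N,d)$, so is $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
As in \cite{FP97}, we rigidify stable maps by hyperplane sections. Choose general coordinates on $\IP^N$, and consider the $2N+1$ hyperplanes
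\[x_0=0,\qquad x_i=0,\qquad x_i=x_0\qquad(1\le i\le N).\]
Only finitely many prime divisors of $Z$ lie over the boundary. At the general point of each of them, and of $Z$ itself, the hyperplanes therefore cut out $n=(2N+1)d$ distinct smooth points on the source of the stable map. The resulting pointed curve is stable. It determines the map, because $x_i/x_0$ is determined by its fibres over $0$, $1$ and $\infty$.

Let $\Lambda\cong\IP^q$ be a general linear subspace of $|\ko(6,\delta)|$. The map $\Lambda\dashrightarrow\HI_{8\ell}$ is dominant and generically finite. Ordering the points cut out by each hyperplane gives a torsor under $G=(S_d)^{2N+1}$ over a dense open subset of $\Lambda$. Let $Y$ be the normalisation of its closure in
\[\Lambda\times(\IP^1)^n\times\Mbar_{0,n}\times Z .\]
It is projective of pure dimension $q$, possibly disconnected, and $G$ acts on it. Let $A$ and $h_1,\dots,h_n$ be the pullbacks of the hyperplane classes of $\Lambda$ and of the factors $\IP^1$. Then $A^q=|G|$.

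\smallskip\noindent\emph{The total volume.} For each hyperplane, the map $Y\to\operatorname{Sym}^d\IP^1=\IP^d$ is generically given by forms of degree $d_0$ on $\Lambda$. Hence $(2N+1)d_0A-\sum h_j$ is effective. Next, in terms of the coordinates $\tau_j$ of the points, the morphism defined by $\omega_i$ is generically given by the forms
\[(\tau_j-\tau_1)\prod_{1<l<i,\ l\ne j}(\tau_i-\tau_l),\qquad1<j<i,\]
see \cite{Kap93}. So $h_1+\dots+h_{i-1}+(i-3)h_i-\omega_i$ is effective, and by \eqref{eq:kappa} so is $(n-3)\sum h_j-\kappa$. Thus $\alpha A-\kappa$ is effective for $\alpha=(n-3)(2N+1)d_0$. As $A$ and $\kappa$ are nef, we get $\kappa^{q-1}\cdot A\le\alpha^{q-1}|G|$.

The singular curves form a hypersurface in $\Lambda$ of degree $\beta=32\delta-20$. Every prime divisor $D'\subset Y$ mapping into the boundary of $\HI_{8\ell}$ is a component of its pullback. Summing over these divisors,
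\begin{equation}\label{eq:total}
\sum\kappa^{q-1}\cdot D'\le\beta\,\alpha^{q-1}|G| .
\end{equation}

\smallskip\noindent\emph{The contribution of one divisor.} Let $D$ be a prime divisor in the boundary. Choose a prime divisor $D'\subset Y$ dominating $D$, and let $V$ be its image in $\Mbar_{0,n}$. The image of $D'$ in $Z$ is one of the divisors considered above. By continuity, a general point of $D'$ maps to the source of its stable map, marked by the hyperplane sections. This pointed curve determines the stable map. By Lemma \ref{lem:finite}, it determines the point of $D$ up to finitely many choices. Hence $\dim V=q-1$.

The $G$-orbit of $D'$ consists of at least $|G|/|\Stab(V)|$ divisors, all dominating $D$. By Lemma \ref{lem:vol}, they contribute at least $|G|\,(q-1)!/(n\cdot216^n)$ to \eqref{eq:total}. So the number of divisors $D$ is at most
\[\beta\,n\,216^n\frac{\alpha^{q-1}}{(q-1)!}\le\beta\,n\,216^n\exp(\alpha).\]
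Since $n$, $\alpha$ and $\beta$ are $O(\ell)$, the theorem follows.
\end{proof}

\section{Proof of Theorem B}\label{sect:B}

The multiplicity of a component is the length of the local ring at its generic point, and it can be computed on $\Def_X$.

For (i), the general member of $\bar\gH^{(m)}_{2k}$ is admissible, with $T=\IP^1$, $N=k+4-m$ and $\Delta=4m-2k-8>0$. By Theorem \ref{thm:def}, its deformation ring is
\[\IC[[b_1,\dots,b_N,y_1,\dots,y_s]]/(b_1^2,\dots,b_N^2),\qquad s=5k+4m+19 .\]
So the multiplicity is $2^N$.

For (ii), write $k-15=\delta_1+\dots+\delta_n$ as an ordered sum of integers $\delta_i\ge5$. Each $\delta_i$ can be written uniquely as $2N_i+c_i$, with $N_i\ge2$ even and $1\le c_i\le4$. By Lemma \ref{lem:chain} there is a chain $v_0,\dots,v_{n+1}$ of blocks (a) with
\[\bigl(m_{v_i},N_{v_i},c(v_i,e)\bigr)=\begin{cases}(5,4,2)&i=0,\\(N_i+c_i,N_i,c_i)&1\le i\le n,\\(6,4,4)&i=n+1,\end{cases}\]
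for every node $e$ of $T_{v_i}$. The resulting surface $X$ is balanced, with $K_X^2=2k$ and $s=7k+27$. By Lemma \ref{lem:arc}, the image of $E$ is dense in a divisor of the closure of $\gH_{2k}$.

Consider the irreducible subspace $E'=\{t=\lambda=b=0\}$ of $\Def_X$, which contains $E$. In the local ring of $\Def_X$ at the generic point of $E'$, all $a_{v,e,j}$ are units. Let $e$ join $v$ to $w$. If $c(v,e)\ge2$ or $c(w,e)\ge2$, then \eqref{eq:normal} gives $t_e=\lambda_v=\lambda_w=0$ in this ring. Otherwise it gives $t_e=\lambda_v=\lambda_w$. The first case occurs at the first node, so all $t_e$ and $\lambda_v$ vanish. The remaining relations are $b_{v,i}^2=0$. Hence $E'$ is an irreducible component of $\Def_X$, of multiplicity $2^{\sum N_v}>1$.

No node is smoothed along $E'$. So the general member of the corresponding component of $\bar\gH_{2k}$ is a chain with weights $9,\delta_1,\dots,\delta_n,10$. Different ordered sums therefore give different components.

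Let $u_j$ be the number of ways to write $j$ as an ordered sum of integers that are at least $5$. Then $u_5=\dots=u_9=1$, and $u_j=u_{j-1}+u_{j-5}$ for $j\ge10$. Since $1.32^5<1.32^4+1$, we get $u_{k-15}\ge1.32^{\,k-24}$. \qed

\begin{rem}
In (i), the number $s$ is the dimension found in \cite{RR}. The dimension of the tangent space exceeds it by $N=k-m+4$, rather than by $k-m+3$ as stated in the arXiv version of \cite{RR}. Our value agrees with the cohomology computation there, which gives rank $m-N-1$ for the obstruction map on the $(m-1)$-dimensional space $H^1(\mathcal T_{\IF_m})$.
\end{rem}

\end{document}
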